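# Solving duels with best responses and Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immorlica, Kalai, Lucier, Moitra, Postlewaite and Tennenholtz showed how to compute equilibria of bilinear duels in polynomial time, including the binary search duel and the hiring duel. We give one short proof of these results, in the stronger form that assumes only a best-response routine. The only algorithm we take for granted is Gaussian elimination. We use no linear-programming solver, duality or minimax theorem, ellipsoid method, equivalence of separation and optimization, or regret bound.

## 1. The theorem and its known proofs

In a *bilinear duel*, two players choose vectors $x$ and $x'$, and the second pays the first $x^{T}Ax'$. The main result of *Dueling Algorithms* [1] is a general method for solving such games. Its exact and approximate forms, and the two theorems derived from it, are as follows.

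* **I. Exact method** [1, §§2.1–2.2]. If the strategy sets are polytopes given by linear inequalities, an equilibrium is computable in polynomial time.
* **II. Approximate method** [1, Lemma 2]. Approximate best-response oracles yield approximate minmax strategies.
* **III. Hiring** [1, §3.2]. An exact equilibrium of the independent hiring duel is computable in polynomial time.
* **IV. Binary search** [1, §5.4]. An exact equilibrium of the binary search duel is computable in polynomial time.

Throughout, data are rational and time is measured in bit operations.

### Previous proofs

In [1], statement I follows from LP duality and a polynomial-time LP solver. Each application then needs an inequality description of its strategy polytope and a rounding procedure. For IV these take several pages. Statement II has a separate proof by no-regret learning.

The simplest published treatment I know is that of Ahmadinejad, Dehghani, Hajiaghayi, Lucier, Mahini and Seddighin [2]. They show that linear optimization over pure strategies suffices, which reduces IV to a dynamic program. Their reduction is short because it invokes the Grötschel–Lovász–Schrijver theory [3] three times: to separate over the strategy polytope, to optimize using that separation routine, and to decompose the result into pure strategies. For general rational polytopes, the proofs in [3] use the finite-precision ellipsoid method and simultaneous Diophantine approximation.

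Other routes also rely on a substantial solver.

* Farina and Pipis [4] again use [3].
* Cox, Juditsky and Nemirovski [5] obtain approximate equilibria from a convex solver with accuracy certificates.
* Dadush, Végh and Zambelli [6] solve oracle LPs exactly without Diophantine approximation, using an approximate primal–dual solver as a subroutine.
* One could shorten the polytope description in IV using [7]. This still requires a decomposition, LP duality and an LP solver, and it does not give II.

### What we prove

Let $\Delta$ be the probability simplex in $\mathbb R^m$, with $m\ge2$, and let $X\subseteq\Delta$ be a nonempty set of pure strategies. Let $M$ be a skew-symmetric integer matrix with entries of absolute value at most $L$, where $L\ge1$. Put
$$u(x,y)=x^{T}My=-u(y,x).$$
An *$\varepsilon$-oracle* takes a rational $z\in\Delta$ and returns a rational $x\in X$, of polynomial length, such that
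$$u(x,z)\ge u(y,z)-\varepsilon\qquad\text{for all }y\in X .$$
The query $z$ need not be a mixture of pure strategies. *Computing a mixture* means listing pure strategies and their probabilities.

**Theorem 1.**

**(a)** Given an $\varepsilon$-oracle and $\delta\in(0,1)$, one can compute a mixture whose mean $\bar x$ satisfies $u(\bar x,y)\ge-\varepsilon-\delta$ for all $y\in X$. The time and number of calls are polynomial in $m$, $\log L$ and $\log(1/\delta)$.

**(b)** Suppose $\varepsilon=0$, and the coordinates of each $x\in X$ have a common denominator at most $q$. Then one can compute a mixture of at most $m$ pure strategies with $u(\bar x,y)\ge0$ for all $y\in X$. The time and number of calls are polynomial in $m$, $\log L$ and $\log q$.

Since $u(\bar x,\bar x)=0$, it is an exact Nash equilibrium for both players to use the mixture in (b). Section 2 proves the theorem. Section 3 deduces I–IV, including the asymmetric cases.

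### What is new

The contribution is the proof; the statement of (b) is essentially that of [2]. The nested machinery above is replaced by one determinant iteration, one identity, and at most $m$ orthogonal projections. We never test whether a vector is a mixture of pure strategies, and we never decompose one, because the mixture is carried along from the start.

The ingredients have antecedents.

* The iteration is a version of the simplices method of Yamnitsky and Levin [8]. Bartels [9] showed that their method needs rounding to control bit lengths, and supplied a rounding procedure. Here one ceiling operation does that job while keeping all invariants exact.
* Identity (4) is a symmetric-game form of the vector field in [5].
* Making nearly tight inequalities tight is a classical idea; see [6] for a recent use.

## 2. Proof of Theorem 1

### Step 1. Combining answers

**Lemma 2.** Let $R\ge1$. Suppose a procedure answers each rational $z\in\Delta$ with a rational $g\in[-R,R]^m$, of polynomial length, such that $g\cdot z\le0$. Then in time polynomial in $m$ and $\log(R/\delta)$ one can find a convex combination of its answers with every coordinate at most $\delta$.

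*Proof.* A *recipe* for a vector is an explicit expression of it as a nonnegative combination of past answers and the unit vectors $e_j$. We maintain a basis $b_1,\dots,b_m$ of $\mathbb R^m$, with a recipe for each $b_i$, such that
$$b_1+\dots+b_m=\mathbf 1 .$$
Initially $b_i=e_i$. We will make the determinant grow, which forces the recipes to put large weight on the answers.

*Stopping rule.* Adding the recipes gives $\mathbf 1=\beta+\sum_g\alpha_g\,g$, where $\beta\ge0$ collects the unit vectors and $g$ ranges over the answers. Let $W=\sum_g\alpha_g$. If $W\ge1/\delta$, output the weights $\alpha_g/W$, which are as required. Otherwise $\beta_j\le1+R/\delta$ for every $j$. Each recipe is part of this sum, so
$$\|b_i\|_\infty\le1+2R/\delta\qquad\text{for all }i. \tag{1}$$
In that case we perform another round.

*A round.* Solve the equations $b_i\cdot z=1/m$ for $i=1,\dots,m$. Adding them gives $\mathbf 1\cdot z=1$. If some $z_j<0$, let $g=e_j$. Otherwise let $g$ be the answer to $z$. Write $g=\sum_i\gamma_ib_i$. In both cases
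$$\sum_i\gamma_i=m\,(g\cdot z)\le0 .$$

If no $\gamma_i$ is positive, then $g+\sum_i|\gamma_i|b_i$ gives a nontrivial recipe for $0$. Unit vectors alone cannot do this. Hence the answers in this recipe have positive total weight, and their weighted sum is coordinatewise at most $0$. Normalize their weights and stop.

Otherwise rescale $g$ so that its largest coefficient is $\gamma_k=m$. Put $c_i=\lceil\gamma_i\rceil\le m$ and $t=1/(2m^4)$. Transfer $tc_ib_i$ from each other $b_i$ to $b_k$:
$$b_i'=(1-tc_i)\,b_i\quad(i\ne k),\qquad b_k'=b_k+t\sum_{i\ne k}c_ib_i. \tag{2}$$
The sum of the vectors is unchanged. They still have recipes, since $1-tc_i>0$ and
$$b_k'=(1-tm)\,b_k+tg+t\sum_i(c_i-\gamma_i)\,b_i .$$

*Number of rounds.* The update multiplies the determinant by $\prod_{i\ne k}(1-tc_i)$. We have
$$\sum_{i\ne k}c_i\le\sum_{i\neq k}\gamma_i+(m-1)\le-1 .$$
Among these $c_i$, let the positive ones sum to $P\le m(m-1)$. The negative ones then sum to at most $-(P+1)$. Therefore
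$$\prod_{i\ne k}(1-tc_i)\ \ge\ (1-tP)\bigl(1+t(P+1)\bigr)\ =\ 1+t-t^2P(P+1)\ \ge\ 1+\frac t2. \tag{3}$$
In particular, the new vectors form a basis. The determinant starts at $1$, and by (1) it is at most $(m(1+2R/\delta))^m$ whenever a round begins. So there are $O(m^5\log(mR/\delta))$ rounds.

*Bit lengths.* The $c_i$ are integers, so after $r$ rounds every entry of every $b_i$ is an integer multiple of $t^r$. Together with (1), this bounds their lengths by a polynomial whenever a round begins. The multipliers in a round are computed from the $b_i$ and one answer, so they too have polynomial length. Recipes are updated linearly with these multipliers. Written over a common denominator, they gain only polynomially many bits per round. ∎

### Step 2. Proof of (a)

Given $z\in\Delta$, let $x$ be the oracle's response, and answer with
$$g=M(x-z)+u(x,z)\,\mathbf 1\ \in[-3L,3L]^m .$$
For every $y\in\Delta$,
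$$g\cdot y=u(y,x)+\bigl[u(x,z)-u(y,z)\bigr]. \tag{4}$$
Taking $y=z$ gives $g\cdot z=0$ by skew-symmetry, so Lemma 2 applies. Taking $y\in X$ gives $g\cdot y\ge u(y,x)-\varepsilon$.

Let $\sum_i\lambda_ig_i\le\delta\mathbf 1$ be the convex combination from Lemma 2. Mix the corresponding responses $x_i$ with the same weights. For every $y\in X$,
$$u(y,\bar x)\le\varepsilon+\sum_i\lambda_i\,(g_i\cdot y)\le\varepsilon+\delta .$$
This proves (a). ∎

### Step 3. Proof of (b)

Put $H=mLq^{m+1}$ and $\eta=(1+H^m)^{-m}$. Apply (a) with $\delta=\eta/H$. Here $\log(1/\delta)$ is polynomial in $m$, $\log L$ and $\log q$.

First reduce the support in the usual way. If its vectors are linearly dependent, find a nonzero integer relation $\sum_i\kappa_ix_i=0$. Then $\sum_i\kappa_i=0$, since $x_i\in\Delta$. Subtract from the weights the largest multiple of $\kappa$ that keeps them nonnegative. This preserves the mean, removes a vector, and multiplies the common denominator of the weights by one $\kappa_i$. Repeating, we obtain in polynomial time a support $x_1,\dots,x_s$ with $s\le m$, and weights $\lambda^0$.

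It remains to find a nonzero $\lambda\in\mathbb R^s$ with
$$\lambda_i\ge0\quad(1\le i\le s),\qquad \sum_i\lambda_i\,u(x_i,y)\ge0\quad(y\in X). \tag{5}$$
Multiply the constraint for $y$ by the product of the denominators of $x_1,\dots,x_s,y$, which is at most $q^{m+1}$. Every constraint in (5) now reads $a\cdot\lambda\ge0$, where
$$a\in\mathbb Z^s,\qquad\|a\|\le H,\qquad a\cdot\lambda^0\ge-\eta .$$
Here $\|\cdot\|$ is the Euclidean norm. We can find a violated constraint whenever one exists. Check the signs of $\lambda$, and if it is nonnegative and nonzero, test a best response $y$ to the normalized mixture.

Start with $\lambda=\lambda^0$ and an empty list, and run the following loop.

> While some constraint $a$ is violated, append it to the list, and let $\lambda$ be the orthogonal projection of $\lambda^0$ onto the subspace orthogonal to all listed vectors.

The current $\lambda$ is orthogonal to the list, so a violated $a$ lies outside the list's span. The loop therefore ends after at most $s\le m$ steps. Each projection is computed from $\lambda^0$ and the list by Gaussian elimination. We need only show that the final $\lambda$ is nonzero.

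Let $E=\eta+H\|\lambda-\lambda^0\|$. A violated constraint satisfies $-E\le a\cdot\lambda<0$. Let $a'$ be the component of $a$ orthogonal to the $j\le m-1$ vectors already listed. Then $\|a'\|^2$ is the ratio of the Gram determinants of the new and old lists. Both are positive integers, and the old one is at most $H^{2j}$. Hence $\|a'\|\ge H^{1-m}$, and the step moves $\lambda$ by
$$\frac{|a\cdot\lambda|}{\|a'\|}\le EH^{m-1}.$$
Each step thus multiplies $E$ by at most $1+H^m$. Initially $E=\eta$, so at the end $E\le1$. Consequently
$$\|\lambda-\lambda^0\|<1/H\le1/m\le\|\lambda^0\| ,$$
and $\lambda\ne0$. Normalizing $\lambda$ proves (b). ∎

## 3. The results of *Dueling Algorithms*

In the duels of [1], a win pays $1$ and a tie pays $1/2$. The expected payoff is $(1+u)/2$, where $u=\Pr[\text{win}]-\Pr[\text{loss}]$. So we may work with $u$ or any positive multiple of it. A best response to $z$ maximizes $w\cdot x$, where $w=Mz$. With each response we store the tree or rule that produced it.

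### Binary search (IV)

Each player chooses a binary search tree on the keys $1,\dots,n$, where we may assume $n\ge2$. Key $k$ is drawn with probability $p_k$, and the tree holding it at smaller depth wins.

Represent a tree by $x_{k,d}=1/n$ if key $k$ has depth $d\in\{1,\dots,n\}$, and $x_{k,d}=0$ otherwise. Put
$$M_{(k,d),(k,e)}=n^2p_k\operatorname{sign}(e-d),$$
with all other entries zero, and clear denominators. This is the setting of Theorem 1(b), with $m=n^2$ and $q=n$.

Let $F(i,j,d)$ be the largest total $w$-weight of a subtree on the keys $i,\dots,j$ with its root at depth $d$. It is $0$ for an empty interval. Otherwise, for $d+j-i\le n$,
$$F(i,j,d)=\max_{i\le k\le j}\bigl\{w_{k,d}+F(i,k-1,d+1)+F(k+1,j,d+1)\bigr\}.$$
Computing $F(1,n,1)$ and recording the maximizers gives a best response in polynomial time. Theorem 1(b) yields an exact equilibrium supported on at most $n^2$ trees. ∎

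### Hiring (III)

Two employers each interview $n$ candidates, in independent uniformly random orders. They see only relative ranks, do not observe each other, and must accept or reject each candidate immediately. The hire with the better overall rank wins. Count hiring nobody as rank $n+1$.

Represent a deterministic rule by the distribution $x$ of the rank it hires. By independence, $u(x,y)=x^TMy$ with $M_{rs}=\operatorname{sign}(s-r)$. Here $m=n+1$ and $q=n!$.

Given the relative order of the first $i$ candidates, their overall ranks form a uniformly random $i$-subset of $\{1,\dots,n\}$, and the next relative rank is uniform. The best expected weight $V_i$ on reaching round $i$ therefore satisfies $V_{n+1}=w_{n+1}$ and
$$V_i=\frac1i\sum_{j=1}^i\max\left\{V_{i+1},\ \sum_{r=1}^n w_r\frac{\binom{r-1}{j-1}\binom{n-r}{i-j}}{\binom ni}\right\}.$$
A best response hires a candidate of relative rank $j$ in round $i$ when the second term attains the maximum. Theorem 1(b) yields an exact equilibrium supported on at most $n+1$ rules.

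Since $w_r$ is nonincreasing in $r$, these rules always hire by round $n$. So they also solve the version in which hiring is compulsory. ∎

### Asymmetric bilinear duels

Let the strategy sets be $Y\subset\mathbb R^n$ and $Y'\subset\mathbb R^{n'}$, with payoff $x^TAx'$. We use von Neumann's symmetrization, in which each player plays both roles:
$$U\bigl((x,x'),(y,y')\bigr)=x^TAy'-y^TAx' .$$
Choose a rational simplex of polynomial bit length containing $Y\times Y'$, with vertices $v_i$. In barycentric coordinates, $U$ has the skew-symmetric matrix $M_{ij}=U(v_i,v_j)$. Clear its denominators, and scale the error parameters accordingly.

A response to $(z,z')$ is a response of player 1 to $z'$ together with a response of player 2 to $z$. Their errors add. If the total error is at most $\varepsilon$, Theorem 1(a) gives mixtures with
$$\inf_{y'\in Y'}\bar x^TAy'\ \ge\ \sup_{y\in Y}y^TA\bar x'-\varepsilon-\delta .$$
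Thus each player's guarantee is within $\varepsilon+\delta$ of the best possible. If the responses are exact and all pure strategies have polynomial bit length, Theorem 1(b) gives an exact equilibrium.

### The approximate method (II)

In [1], the convex strategy sets lie in $[0,B]^n$ and $[0,B]^{n'}$, and the entries of $A$ lie in $[-B,B]$. Each player has an oracle with error $\varepsilon$ on the opponent's whole cube. Put $N=\max(n,n')$ and $C=B^3nn'$. The guarantee in [1] is an error of $24(\varepsilon NC^2)^{1/3}$, in time polynomial in the input and $1/\varepsilon$.

Use the simplex $\{v\ge0:\sum_iv_i\le(n+n')B\}$. To respond to $z\ne0$, query the oracle at $Bz/\|z\|_\infty$. The resulting error is at most $\varepsilon\|z\|_\infty/B$. Any response to $z=0$ is exact. The two players' errors therefore total at most $(n+n')\varepsilon$.

Take $\delta=\min(\varepsilon,1/2)$. The resulting strategies have error at most $3N\varepsilon$. Their error is also at most $2C$, because payoffs lie in $[-C,C]$. Since
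$$\min(3N\varepsilon,\,2C)\le(12\,\varepsilon NC^2)^{1/3},$$
this implies the bound in [1]. Moreover, the number of oracle calls depends only logarithmically on $1/\varepsilon$. ∎

### The exact method (I)

Suppose the strategy sets are nonempty polytopes given by inequalities, and take their vertices as the pure strategies. By Cramer's rule, the vertices have polynomial bit length. This supplies a denominator bound $q$ and an enclosing simplex. We need only find a vertex of such a polytope $K$ maximizing a given integer objective $c$. This is ordinary linear programming, and Theorem 1 itself provides it.

To solve a system of inequalities inside the enclosing simplex, consider the following matrix game. One player chooses a vertex of the simplex, the other chooses an inequality, and the payoff is that inequality's slack at that vertex. Best responses are found by enumeration, so we can solve this game exactly. The first player's mean maximizes the least slack. It is therefore feasible whenever any point is.

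Using this feasibility test, bisect to find $\tau$ with $0\le\max_{x\in K}c\cdot x-\tau<q^{-2}$. Distinct vertex values differ by at least $q^{-2}$, so every vertex with $c\cdot x\ge\tau$ is optimal. Go through the inequalities of $K$, turning each into an equality if the system, together with $c\cdot x\ge\tau$, stays feasible. The final face contains a vertex $v$ with $c\cdot v\ge\tau$. Every inequality tight at $v$ was made an equality, so that face is $\{v\}$.

We thus have exact best responses, and hence an exact equilibrium. If a duel comes with a rounding procedure as in [1, §2.2], applying it to the equilibrium points solves that duel. ∎

## 4. Scope

If LP duality and a polynomial-time LP solver are taken as given, statement I alone already has a proof of a few lines [1], and I do not claim to shorten those lines. The simplification concerns the complete argument. Section 2 replaces the solver, the oracle theory used in [2], and the learning argument in [1]. The two concrete theorems then need only their best-response recurrences. I have not tried to optimize the polynomial exponents. The beatability bounds of [1] are separate results and are not treated here.
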